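\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Ballistic Fronts and Band Crossings in Resonant Fibonacci Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Fibonacci lattice with modulated site energies and hoppings can carry a Bloch wave at one resonant energy. We determine exactly how much transport this resonance produces. Averaged over the starting site, and with no average over time, the mean square displacement is asymptotic to an explicit multiple of $t^2/\ln t$. We obtain the corresponding law for every positive moment, together with the profile of the moving part of the packet. The profile has the same shape for all parameters and ends at a sharp ballistic front. The speed of the front is a discontinuous function of the parameters: it is enhanced, by an explicit amount, precisely at the band crossings. The modulation is not assumed to be weak.
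\end{abstract}
\maketitle

Fibonacci lattices have a Cantor spectrum of zero measure \cite{KKT,Suto}, and wave packets in them typically spread with anomalous powers of time. When both site energies and hoppings are modulated, one energy can carry an extended state \cite{SM90,Macia}. Cuesta and Satija \cite{CS} identified this state as a dimer-type resonance. They also singled out the band crossings, where its transmission tends to unity along Fibonacci lengths. A single energy has no spectral weight, however, so these results do not say how a particle moves. The general theory of such energies gives the lower bound $t^{p-1}$ for the time-averaged $p$th moment of the position \cite{JSS,DST}. For randomly placed dimers the exponent is $p-1/2$ when $p>1/2$ \cite{DWP,JSS}. Fibonacci order shows signs of faster motion. The local dimension of the spectrum equals one where the trace map invariant vanishes \cite{Yessen}, the upper transport exponent of the diagonal model tends to one at weak coupling \cite{DG}, and computed conduction spectra show scaling near the transparent state \cite{Sanchez}. The sharp dynamical results known to us \cite{DGY,Cao} concern exponents of diagonal models, which have no resonance.

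In this paper we find the asymptotic law of spreading in the resonant lattice, including its constant. A fraction of order $1/\ln t$ of the packet is still moving ballistically at time $t$, and we compute its distribution. The moving states fill an energy window of width $1/\ln t$, compared with $t^{-1/2}$ for random dimers. Thus, although the existence of the resonant state does not depend on quasiperiodic order, the transport around it does.

The result also gives the band crossings of Ref.~\cite{CS} a dynamical meaning. They are exactly the parameters at which the front outruns the group velocity of the averaged lattice.

We use the model of Ref.~\cite{CS}. Let $\sigma=(\sqrt5-1)/2$. Site $j$ has type $b$ if the fractional part $\{j\sigma+\phi\}$ is at least $1-\sigma$, and type $s$ otherwise. The site energies are $\epsilon_b$ and $\epsilon_s$. The hopping is $\gamma>0$, $\gamma\neq1$, between two $b$ sites and unity otherwise. Two $s$ sites are never adjacent, so with $w_b=1/\gamma$ and $w_s=\gamma$,
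\begin{equation}
(H\psi)_j=\frac{\psi_{j+1}}{\sqrt{w_jw_{j+1}}}+\frac{\psi_{j-1}}{\sqrt{w_jw_{j-1}}}+\epsilon_j\psi_j .
\end{equation}
The substitution $\psi_j=(-1)^j\sqrt{w_j}\,u_j$ turns $H\psi=z\psi$ into
\begin{equation}
u_{j+1}+u_{j-1}=e_ju_j,\qquad e_j=w_j(\epsilon_j-z).
\label{diag}
\end{equation}
At each energy this is the diagonal Fibonacci model. The resonance is the energy $E_*$ at which $e_b=e_s=2\cos k_*$:
\begin{equation}
E_*=\frac{\epsilon_b-\gamma^2\epsilon_s}{1-\gamma^2},\qquad
2\cos k_*=\frac{\gamma(\epsilon_b-\epsilon_s)}{\gamma^2-1}.
\label{res}
\end{equation}
We assume that the resonant wave propagates, that is, $0<k_*<\pi$. Put
\[
\Gamma=|\gamma-\gamma^{-1}|,\qquad \bar w=\sigma/\gamma+\sigma^2\gamma,\qquad k_m=\pi\{m\sigma\}\quad(m\in\mathbb Z\setminus\{0\}).
\]
The band crossings are the cases $k_*=k_m$. With $\langle\cdot\rangle$ denoting the average over $\phi$, define
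\[
P(j,t)=\bigl\langle|(e^{-itH})_{j0}|^2\bigr\rangle,\qquad M_p(t)=\sum_j|j|^pP(j,t).
\]

Our result is the following. \emph{For every continuous $f$ with $|f(v)|\le C(|v|^p+|v|^{p'})$ for some $p,p'>0$,}
\begin{equation}
\lim_{t\to\infty}\ \ln t\sum_jf(j/t)P(j,t)=\int f\,d\nu,\qquad
d\nu=\frac{dv}{\Gamma\,|v|\sqrt{v_*^2-v^2}}\quad(|v|<v_*),
\label{main}
\end{equation}
\emph{where the front speed is given by}
\begin{equation}
\frac1{v_*^2}=\frac{\bar w^2}{4\sin^2k_*}-
\begin{cases}\Gamma^2/(2\pi m)^2&\text{if }k_*=k_m,\\ 0&\text{if }k_*\text{ is not a band crossing.}\end{cases}
\label{speed}
\end{equation}
\emph{In particular, with $B_p=2\int_0^1x^{p-1}(1-x^2)^{-1/2}dx$, for every $p>0$,}
\begin{equation}
M_p(t)\sim\frac{B_p\,v_*^{\,p-1}}{\Gamma}\,\frac{t^p}{\ln t},\qquad
M_2(t)\sim\frac{2v_*}{|\gamma-\gamma^{-1}|}\,\frac{t^2}{\ln t}.
\label{moments}
\end{equation}
The proof first determines the gaps near $E_*$, Eq.~(\ref{height}). It then finds the distribution of group velocities that these gaps produce, Eq.~(\ref{vmom}), and finally converts that distribution into motion. Positive constants $c,C$ may change from line to line, and $\asymp$ means equality up to such constants.

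We need four standard facts. Those concerning the diagonal model apply to $H$ through Eq.~(\ref{diag}).

(i) Let $\mathcal N$ be the integrated density of states. For $z$ in the upper half plane $\mathbb C_+$, the complex Bloch number is
\[
\Theta(z)=i\int\ln(E-z)\,d\mathcal N(E)+i\langle\ln w_0\rangle .
\]
Its imaginary part is the Lyapunov exponent $L$. With $G=(H-z)^{-1}$ we have $\Re\Theta'=\langle\Im G_{00}\rangle>0$. Since $L=0$ on the spectrum \cite{Suto}, $\Theta$ is continuous up to the real axis, where $k(E)=\Re\Theta(E)=\pi\mathcal N(E)$. In each bounded gap, $k(E)$ equals some $k_m$ \cite{DGY}. Therefore $\Theta$ maps $\mathbb C_+$ conformally onto a comb \cite{comb}: the half strip $0<\Re\kappa<\pi$, $\Im\kappa>0$, with the slits $[k_m,k_m+ih_m]$ removed. Here $h_m$ is the maximum of $L$ in gap $m$, and is zero for a closed gap. We write $g$ for the inverse map. Since $L(E+i\eta)/\eta$ decreases with $\eta$, we have $L(E+i\eta)\ge c\eta$ for bounded $\eta$.

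(ii) Let $W_1=s$, $W_2=b$ and $W_{n+1}=W_nW_{n-1}$. The length of $W_n$ is the Fibonacci number $F_n$. Let $A_n$ be its transfer matrix, acting on $(u_{j+1},u_j)$, and put $x_n=\frac12\operatorname{tr}A_n$, $x_0=1$. Then \cite{KKT}
\begin{equation}
x_{n+1}=2x_nx_{n-1}-x_{n-2},\qquad
x_{n+1}^2+x_n^2+x_{n-1}^2-2x_{n+1}x_nx_{n-1}-1=\tfrac14\Gamma^2(z-E_*)^2 .
\label{trace}
\end{equation}
For each positive value of the invariant, the real triples with bounded two-sided orbit form a Cantor set \cite{Cantat}. We write $x_n=\cos\theta_n$, where $\theta_n/F_n$ is the function $\Theta$ of the periodic lattice with cell $W_n$, and $\theta_0=0$. The slits of $\theta_n$ stand at multiples of $\pi$, and $\theta_n/F_n\to\Theta$ in $\mathbb C_+$.

(iii) For $n\ge4$, every Fibonacci lattice is a concatenation of blocks $W_n$ and $W_{n-1}$, and every stretch of $CF_n$ sites contains $W_nW_nW_n$ \cite{words}.

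(iv) One has $|k_m-k_{m'}|\ge c/|m-m'|$, and any $F_n$ consecutive labels put $F_n|J|/\pi+O(1)$ points $k_m$ in an interval $J$. Cutting $M$ consecutive labels into blocks of length $F_n\asymp\sqrt{M/|J|}$ gives the count $M|J|/\pi+O(1+\sqrt{M|J|})$. By partial summation,
\begin{equation}
\sum_{M<|m|\le M',\ k_m\in J}\frac1{|m|}=\frac{2|J|}{\pi}\Bigl[\ln\frac{M'}M+O(1)\Bigr]\qquad\text{for }M'\ge M\ge c/|J| .
\label{count}
\end{equation}

We begin by showing that the renormalized traces follow a Bloch wave, with an error that does not grow with the generation:
\begin{equation}
|\theta_n(z)-F_n\Theta(z)|\le C|z-E_*|^{1/2}\qquad\text{for all }n\text{ and }\Im z\ge0 .
\label{bloch}
\end{equation}
For each $n$ the difference is bounded and analytic in $\mathbb C_+$. By the Poisson formula it suffices to treat real $z=E\ne E_*$. Put $r^2=\Gamma|E-E_*|/2$ and replace $e_j$ by $e_j-i\tau$ with $\tau\ge0$. In other words, we use $i\tau$ as the spectral parameter of the diagonal model with potential $e_j(E)$. At $\tau=0$ its phases are those of $H$, because the solutions and their node counts agree. The numbers $y_n=\Im\theta_n$ increase with $\tau$, and the invariant remains $r^4$. In terms of $\Delta_n=\theta_{n+1}-\theta_n-\theta_{n-1}$ the invariant factorizes:
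\begin{equation}
r^4=4\sin\frac{\Delta_n}2\,\sin\Bigl(\theta_{n-1}+\frac{\Delta_n}2\Bigr)\sin\Bigl(\theta_n+\frac{\Delta_n}2\Bigr)\sin\Bigl(\theta_{n-1}+\theta_n+\frac{\Delta_n}2\Bigr).
\label{factor}
\end{equation}
Three observations show that $\Delta_n=O(r)$.

First, if $y_{n-1},y_n\ge2r$, then $|\Delta_n|\le\min(r,1)$. Indeed, whenever this bound holds, Eq.~(\ref{factor}) improves it to
\[
|\Delta_n|/3\le|\sin(\Delta_n/2)|\le r^4/[4\sinh^3(3r/2)]\le\min(r,1)/13 .
\]
It holds for large $\tau$, where $\Delta_n\to0$, and hence by continuity as long as $y_{n-1},y_n\ge2r$.

Second, if $y_n\le2r$, then $y_{n\pm1}\le10r$. Since $|\sin\theta|\ge|\Im\theta|$, Eq.~(\ref{factor}) shows that none of three consecutive $y$'s exceeds the sum of the other two by more than $2r$. If $y_{n-1}>6r$, this gives $y_{n-2}>2r$, and the first observation then contradicts $y_n\le2r$. So $y_{n-1}\le6r$ and $y_{n+1}\le10r$.

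Third, $|\theta_n(\tau)-\theta_n(0)|\le Cy_n(\tau)$. Only the real part needs an argument. Brownian motion from $i\tau$ reaches the real axis on either side of $0$ with probability $1/2$. Its image under $\theta_n$ is a Brownian path stopped at or before the real axis, so it stays within $Cy_n(\tau)$ of its start with probability greater than $1/2$. Hence there are real points on both sides of $0$ whose images lie within $Cy_n(\tau)$ of $\theta_n(\tau)$. The claim follows because $\Re\theta_n$ is monotone on the real axis.

For $n\ge2$, let $\tau_0$ be the least $\tau$ with $y_{n-1},y_n\ge2r$. The first observation covers $\tau\ge\tau_0$. If $\tau_0>0$, the second gives $y_{n-1},y_n,y_{n+1}=O(r)$ on $[0,\tau_0]$, and the third extends $\Delta_n=O(r)$ to this interval. Also $\Delta_1=\theta_2-\theta_1=O(r)$, since $|x_2-x_1|=r^2$ and $\arccos$ is H\"older continuous of order $1/2$ on a closed half plane. Now $d_n=\theta_n-F_n\Theta$ satisfies $d_{n+1}=d_n+d_{n-1}+\Delta_n$, and $d_n=o(F_n)$ for $\tau>0$. It follows that
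\[
d_n+\sigma d_{n-1}=-\sum_{l\ge n}\sigma^{l-n+1}\Delta_l=O(r).
\]
As $d_0=0$, we get $d_n=O(r)$. Letting $\tau\to0$ proves Eq.~(\ref{bloch}).

We next compute the slope of $\Theta$ at the resonance, which is where the band crossings enter. Take $z=E_*+\zeta/F_n$ and expand $(u_{j+1},u_j)$ in the waves $e^{\pm ik_*j}$. Site $j$ multiplies the pair of amplitudes by
\[
1+\frac{i\zeta w_j}{2F_n\sin k_*}\begin{pmatrix}1&e^{-2ik_*j}\\-e^{2ik_*j}&-1\end{pmatrix}.
\]
The sequences $w_j$ and $w_je^{-2ik_*j}$ have mean values $\bar w$ and $\hat w$. The product over $F_n$ sites therefore converges, locally uniformly in $\zeta$, to
\[
\exp\left[\frac{i\zeta}{2\sin k_*}\begin{pmatrix}\bar w&\hat w\\-\hat w^*&-\bar w\end{pmatrix}\right].
\]
Away from the band crossings $\hat w=0$. At $k_*=k_m$ it is a Fourier coefficient of a step function, and $|\hat w|=\Gamma\sin k_*/(\pi|m|)<\bar w$. In both cases the eigenvalues are $e^{\pm i\zeta/v_*}$, with $v_*$ as in Eq.~(\ref{speed}). The trace of $A_n$ is obtained after multiplying by $\operatorname{diag}(e^{iF_nk_*},e^{-iF_nk_*})$. At a crossing $F_nk_*\to0$ modulo $\pi$, which is the observation of Ref.~\cite{CS}. So in both cases
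\[
x_n=\cos(F_nk_*+\zeta/v_*)+o(1).
\]
By Eq.~(\ref{bloch}), $F_nL(E_*+\zeta/F_n)\to\Im\zeta/v_*$. Since $F_{n+1}/F_n$ is bounded, $\Theta'\to1/v_*$ as $z\to E_*$ nontangentially. Moreover, $\Re\Theta'$ is the Poisson integral of $dk(E)$, so the rescalings of this measure about $E_*$ converge to $dE/v_*$. As $\Theta(E_*)=k_*$, we obtain
\begin{equation}
\Theta(z)-k_*\sim\frac{z-E_*}{v_*}\quad\text{nontangentially},\qquad k(E)-k_*\sim\frac{E-E_*}{v_*}.
\label{slope}
\end{equation}

We can now measure the slits near the resonance. We claim that
\begin{equation}
h_m\sim\frac{\Gamma v_*|k_m-k_*|}{2\pi|m|}\qquad\text{as }k_m\to k_*,\ k_m\ne k_* .
\label{height}
\end{equation}
This is the size suggested by first-order perturbation theory \cite{SM89}, and linear gap opening is known for the diagonal model \cite{DG}. Here we need the constant along arbitrary sequences of labels.

Put $d=\Gamma v_*|k_m-k_*|/2$ and $h=d/(\pi|m|)$, and write $\Theta(E)=k_m+h\omega$. Fix a large $Y$ and consider the energy interval on which $|\Re\omega|\le Y$. Since $|m|\to\infty$, Eq.~(\ref{slope}) shows that the invariant is $(1+o(1))d^2$ on this interval. We have $F_nk_m=\pi l_n-\pi m(-\sigma)^n$, with integers $l_n$ obeying the Fibonacci recursion. Hence $(-1)^{l_n}x_n$ also satisfies Eq.~(\ref{trace}). Choose $n$ so that $-\pi m(-\sigma)^n=\alpha\sqrt d$ with $\sigma^2\le\alpha\le1$, and set
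\[
Z_j=2\bigl[1-(-1)^{l_{n+j}}x_{n+j}\bigr]/d .
\]
Take any sequence of labels and energies with $\omega$ bounded. By Eq.~(\ref{bloch}), along a subsequence $\alpha$, $\omega$ and all $Z_j$ converge, and the limits satisfy
\begin{equation}
Z_j=\Bigl[\alpha(-\sigma)^j+\frac{\omega\sigma^{-j}}{\alpha\sqrt5}+O(1)\Bigr]^2\qquad(j\in\mathbb Z),
\label{Z1}
\end{equation}
with an error independent of $j$ and $\omega$. The trace map becomes $Z_{j+1}=2Z_j+2Z_{j-1}-Z_{j-2}$, whose characteristic roots are $\sigma^{\pm2}$ and $-1$. Letting $j\to\pm\infty$ in Eq.~(\ref{Z1}) fixes two coefficients, and the invariant constrains the third:
\begin{equation}
Z_j=\alpha^2\sigma^{2j}+(-1)^jQ+\frac{\omega^2}{5\alpha^2}\sigma^{-2j},\qquad 5Q^2=4(1+\omega^2).
\label{Z2}
\end{equation}
Here $Q=(3Z_0-Z_1-Z_{-1})/5$, which before the limit is a real continuous function of $E$. Thus every finite limit of $\omega$ has $\Im\omega\le1$. Since $\Im\omega$ is continuous in $E$ and vanishes on the spectrum, $h_m\le(1+o(1))h$. Any other label in the interval has $|m'|/|m|\to\infty$ by (iv), so the same bound gives $h_{m'}=o(h)$.

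For the lower bound, take spectral points with $\omega=\pm Y$ and compare Eqs.~(\ref{Z1}) and (\ref{Z2}) at $\sigma^j\asymp\sqrt Y$. This gives $Q=\pm2Y/\sqrt5+O(\sqrt Y)$, so $Q$ vanishes at an intermediate energy. There $\omega\to i$, which can only happen in gap $m$. This proves Eq.~(\ref{height}).

Farther from the resonance a cruder statement is enough:
\begin{equation}
\text{every interval }J\subset(0,\pi)\text{ contains a }k_m\text{ with }h_m\ge c\,|J|\operatorname{dist}(J,k_*).
\label{porous}
\end{equation}
Otherwise there is a sequence of intervals on which all heights are $o(|J|\operatorname{dist}(J,k_*))$. Passing to closed subintervals and a subsequence, we may assume that they shrink to a point $k_0$. By (iv), $J$ contains a label $|m|\le C/|J|$, so Eq.~(\ref{height}) excludes $k_0=k_*$. On the corresponding energy intervals $L=o(|J|)$. Along a subsequence these shrink to a point $E_0\ne E_*$, since $\Theta$ is not constant on any interval.

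Choose $n$ with $F_n|J|$ between a large constant and twice that constant. By Eq.~(\ref{bloch}), $\Re\theta_n$ increases by at least $2\pi$ across the energy interval. The arc traced by $(x_{n+1},x_n,x_{n-1})$ therefore has diameter at least $2$. By the same equation, $|x_{n+j}|\le C+o(1)$ for every fixed $j\in\mathbb Z$, with $C$ independent of $j$. A Hausdorff limit of these arcs is a nontrivial connected set of bounded orbits with positive invariant. This contradicts (ii) and proves (\ref{porous}).

We turn to the group velocity at time scale $T$. Put $\eta=1/T$ and $\Lambda=\ln T$. We parametrize the line $z=E+i\eta$ by $k=\Re\Theta(z)\in(0,\pi)$ and define
\[
V(\kappa)=\frac{\Im g(\kappa)}{\Im\kappa},\qquad v_T(k)=V(\Theta(z))=\frac{\eta}{L(z)}\le C,\qquad
\beta=\frac{\Gamma v_*\Lambda}{\pi^2}|k-k_*| .
\]
Our aim is to show that, for every $p>0$,
\begin{equation}
\lim_{T\to\infty}\frac\Lambda\pi\int_0^\pi v_T^p\,dk=\frac{B_pv_*^{p-1}}\Gamma=\int|v|^p\,d\nu .
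\label{vmom}
\end{equation}
The idea that such spectral averages govern site-averaged spreading goes back, at the level of exponents, to Pi\'echon \cite{Piechon}.

We first dispose of large $\beta$. Let $\mathcal V(r)$ be the supremum of $V$ within distance $r$ of $k$. It is bounded for bounded $r$. If a slit of height at least $r$ stands within $r$ of $k$, then
\begin{equation}
\mathcal V(r)\le(1-c)\,\mathcal V(4r).
\label{loss}
\end{equation}
To see this, take the half disc of radius $3r$ about the foot of the slit, and remove the slit up to height $r$. Let $U$ be harmonic there, equal to $\Im\kappa$ on the slit and zero on the rest of the boundary. The maximum principle gives $\Im g\le\mathcal V(4r)(\Im\kappa-U)$. By scaling and the Hopf lemma, $U\ge c\Im\kappa$ within $2r$ of the foot, which gives Eq.~(\ref{loss}).

Let $k$ be uniformly distributed in an interval $J_0$ of length $\rho\ge1/\Lambda$, at distance at least $\rho$ from $k_*$. Subdivide $J_0$ dyadically. By (\ref{porous}) there is an $\ell\ge2$, with $2^{-\ell}\asymp\rho$, such that every interval of generation $n$ has a marked descendant of generation $n+\ell$ containing a slit at least as high as that descendant is long. Let $\mathcal E_n$ be the event that $k$ lies in such a marked descendant. Given the first $n$ binary digits of $k$, it has probability $2^{-\ell}$. Given also $\mathcal E_n$, a later event $\mathcal E_{n'}$ has probability at most $2^{-\min(\ell,n'-n)}$.

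The number of events in $2^\ell$ consecutive generations thus has conditional mean $1$ and second moment at most $5$. It is positive with conditional probability at least $1/5$. We use alternate groups of $2^\ell$ generations, so that each group is decided before the next begins and their scales differ by at least a factor $4$. There are at least $c\rho\Lambda-1$ such groups above the scale $\sqrt\eta$. By Eq.~(\ref{loss}), the mean of $\mathcal V(\sqrt\eta)^p$ is at most $C_pe^{-c_p\rho\Lambda}$. Also $v_T\le\max\{\sqrt\eta,\mathcal V(\sqrt\eta)\}$, according as $L\ge\sqrt\eta$ or not. Summing over dyadic $\rho$ gives, for large $K$,
\begin{equation}
\Lambda\int_{\beta>K}v_T^p\,dk\le C_pe^{-c_pK}.
\label{far}
\end{equation}

Now let $k$ be uniformly distributed in a window $0<\beta_1\le\beta\le\beta_2$ on one side of $k_*$. Only slits with $\beta_1/2\le\beta\le2\beta_2$ will matter. For them Eq.~(\ref{height}) reads $h_m\sim\pi\beta/(2\Lambda|m|)$, with $\beta$ evaluated at $k_m$. Call such a label \emph{retained} if $\Lambda^2<|m|\le T/\Lambda^3$, and put
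\[
\xi_m=\frac{k-k_m}{h_m},\qquad\varphi(\xi)=\frac{|\xi|}{\sqrt{1+\xi^2}},\qquad\Pi(k)=\prod_{m\ \rm retained}\varphi(\xi_m).
\]
The factor $\varphi$ is the reduction of the group velocity near a single gap. We show that these reductions multiply:
\begin{equation}
\sup_{1/(\Lambda T)\le y\le\Lambda/T}|V(k+iy)-v_*\Pi(k)|\longrightarrow0\quad\text{in probability.}
\label{product}
\end{equation}

We use Brownian motion conditioned to stay in $\mathbb C_+$, that is, transformed by the harmonic function $\Im\kappa$. Its link with derivatives of conformal maps is known from Ref.~\cite{Virag}. Start it at $k+iy$ and stop it on the half circle of radius $|k-k_*|/2$ about $k$. Since $\Im g$ vanishes on the boundary of the comb, $V(k+iy)$ is the expectation of $V$ at the stopping point, with paths that meet a slit counted as zero. On the half circle $V$ is bounded, and by Eq.~(\ref{slope}) it tends to $v_*$ away from the ends. Short arcs at the ends have uniformly small hitting probability. Hence $V(k+iy)/v_*$ is, up to $o(1)$, the probability of avoiding the slits.

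Starting from $\kappa$, the probability of never meeting slit $m$ is
\begin{equation}
\frac{\Im\sqrt{(\kappa-k_m)^2+h_m^2}}{\Im\kappa}\ \ge\ 1-C\min\Bigl(1,\frac{h_m^2}{|\kappa-k_m|^2}\Bigr).
\label{oneslit}
\end{equation}
We average the last term over the window at the smallest allowed $y$, and sum using Eq.~(\ref{count}).
\begin{itemize}
\item Labels $|m|\le\Lambda$ contribute $o(1)$. There are $O(1)$ of them, each contributes $O(1/|m|)$, and $|m|\to\infty$ because $k_m\to k_*$ with $k_m\neq k_*$.
\item Labels with $\Lambda<|m|\le\Lambda^2$ or $T/\Lambda^3<|m|\le T$ contribute $O(\Lambda\sum h_m)=O(\ln\Lambda/\Lambda)$.
\item Labels $|m|>T$ contribute $O(\Lambda^2T\sum h_m^2)=O(1/\Lambda)$.
\item Retained labels with $|\xi_m|>Y$ contribute $O(1/Y)$. Omitting them also changes $\Pi$ by $O(1/Y)$ in the mean.
\end{itemize}
There remain the retained labels with $|\xi_m|\le Y$, whose mean number is $O(Y)$. If $m\ne m'$ are two of them and $|m|\le|m'|$, then (iv) gives
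\begin{equation}
|m'|>c_Y/h_m\asymp\Lambda|m| .
\label{sep}
\end{equation}
Their heights are therefore widely separated from each other, from $y$, and from the radius of the half circle. When $|\kappa-k|=o(h_m)$, the left side of Eq.~(\ref{oneslit}) is $\varphi(\xi_m)+o(1)$. A path at distance $R$ from $k$ returns to distance $R'<R$ with probability $(R'/R)^2$. The Markov property at the geometric means of successive heights then shows that the avoidance probabilities multiply, up to $o(1)$. Letting $Y\to\infty$ after $T\to\infty$ proves Eq.~(\ref{product}).

The points $\xi_m$ form, in the limit, a Poisson process of intensity $\beta$. Let $f$ be a step function supported in $[-Y,Y]$ with $0\le f\le1$. Let $S_l$ be the sum of $f(\xi_{m_1})\cdots f(\xi_{m_l})$ over retained labels with $M<|m_1|<\dots<|m_l|$. Let $J$ have length $T^{-\chi}\le\Lambda^{-2}$, with $\chi\le1$, and let $M\asymp1/|J|$. We claim that, uniformly in such $J$,
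\begin{equation}
\frac1{|J|}\int_JS_l\,dk=\frac1{l!}\Bigl[(1-\chi)\beta\int f\Bigr]^l+o(1).
\label{fact}
\end{equation}
This is trivial for $S_0=1$. For the induction step fix $m_1$, and write $|m_1|=T^{\chi'}$. The support of $f(\xi_{m_1})$ consists of intervals of length $\asymp h_{m_1}=T^{-\chi'+o(1)}$ on which it is constant. On these, Eq.~(\ref{sep}) lets us replace $|m_2|>|m_1|$ by $|m_2|>c_Y/h_{m_1}$. The inner sum then has mean $[(1-\chi')\beta\int f]^{l-1}/(l-1)!+o(1)$. By Eq.~(\ref{count}), summation over $m_1$ with weights $h_{m_1}\int f/|J|$ becomes integration against $\beta(\int f)\,d\chi'$ over $\chi<\chi'<1$. Supports that straddle an end of $J$ are handled by changing $|J|$ by a relative amount $O(1/\Lambda)$. This proves Eq.~(\ref{fact}).

Cut the window into intervals of length $\Lambda^{-2}$, for which $\chi\to0$. The product $\prod[1-f(\xi_m)]$ lies between consecutive partial sums of $\sum(-1)^lS_l$, so its mean on each interval is $\exp(-\beta\int f)+o(1)$. Approximate $1-\varphi^p$ from above and below on $[-Y,Y]$, and let $Y\to\infty$. Since
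\[
\int_{-\infty}^\infty(1-\varphi^p)\,d\xi=pB_{p+1}=2\pi/B_p,
\]
the mean of $\Pi^p$ over the window converges to the mean of $e^{-2\pi\beta/B_p}$. This limit tends to $1$ as $p\to0$, so $\Pi$ stays away from zero in probability.

The function $\Im g(k+iy)=yV(k+iy)$ increases with $y$, because $\Re g'>0$. With probability tending to one, it thus takes the value $\eta$ within the range of Eq.~(\ref{product}). Hence $v_T-v_*\Pi\to0$ in probability. The region $\beta<\beta_1$ contributes $O(\beta_1)$ to Eq.~(\ref{vmom}), and $\beta>\beta_2$ is controlled by Eq.~(\ref{far}). The two sides of $k_*$ together give
\[
\frac{2\pi}{\Gamma v_*}\,v_*^p\int_0^\infty e^{-2\pi\beta/B_p}\,d\beta=\frac{B_pv_*^{p-1}}{\Gamma},
\]
which is Eq.~(\ref{vmom}).

We must still show that $v_T$ is the speed at which the particle moves. By (iv), with probability $1-O(\Lambda^{-1/4})$ no label $|m|\le T/\sqrt\Lambda$ lies within $\Lambda^{1/4}/T$ of $k$. All slits in that range then have height $o(1/T)$. Discard from the window a set of arbitrarily small probability, and take any sequence $T\to\infty$ of remaining points $k=\Re\Theta(E+i\eta)$. Along a subsequence $v_T(k)\to v>0$, and $T[g(k+\zeta/T)-E]$ converges to an analytic self-map of $\mathbb C_+$. This map takes the value $i$ at $i/v$, and by Eq.~(\ref{product}) its imaginary part at $\zeta=iy$ is $vy$. The Herglotz representation shows that it is $v\zeta$. Inverting,
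\begin{equation}
T\,[\Theta(E+\zeta/T)-k]\longrightarrow\zeta/v\quad\text{locally uniformly in }\mathbb C_+ .
\label{linear}
\end{equation}
We claim that along such a sequence, for every $a>0$ and uniformly in $\phi$,
\begin{equation}
R_a:=\frac{\sum_{|j|>aT}|G_{j0}(z)|^2}{\sum_j|G_{j0}(z)|^2}\longrightarrow e^{-2a/v},\qquad z=E+i\eta .
\label{decay}
\end{equation}

Fix a small $\varepsilon$ and choose $n$ with $\varepsilon\le F_n/T\le2\varepsilon$. Let $(\mu_n^\pm,1)$ be the eigenvectors of $A_n$ with eigenvalues $e^{\pm i\theta_n}$. The functions $\mu_n^+$ and $-\mu_n^-$ map $\mathbb C_+$ into itself, and $\mu_n^-=\overline{\mu_n^+}$ on the bands. So $\arg(\mu_n^+-\mu_n^-)$ is harmonic, lies in $(0,\pi)$, and equals $\pi/2$ on the bands. By Eqs.~(\ref{bloch}) and (\ref{linear}), the slits of $\theta_n$ at bounded distance from $\theta_n(z)$ have heights tending to zero, while $\Im\theta_n(z)\asymp\varepsilon$. These slits are at least $\pi$ apart, so the harmonic measure of the bands seen from $z$ tends to one. Thus $\arg(\mu_n^+-\mu_n^-)\to\pi/2$ at $z$.

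This estimate holds in every real unimodular basis. In a basis where $\mu_n^+$ and $\overline{\mu_n^-}$ have equal imaginary parts, it says that their hyperbolic distance tends to zero. The same holds for $n-1$. Computing the trace of $A_nA_{n-1}$ from the eigenvectors gives
\[
\cos\theta_{n+1}-\cos(\theta_n+\theta_{n-1})=2\sin\theta_n\sin\theta_{n-1}\,
\frac{(\mu_n^+-\mu_{n-1}^+)(\mu_n^--\mu_{n-1}^-)}{(\mu_n^+-\mu_n^-)(\mu_{n-1}^+-\mu_{n-1}^-)} .
\]
The left side tends to zero by Eq.~(\ref{bloch}), and the sines stay away from zero. Hence the hyperbolic distance between $\mu_n^+$ and $\mu_{n-1}^+$ also tends to zero. In a suitable common real basis, both blocks therefore have eigenvectors $(\pm i,1)+o(1)$.

Let $u$ be the solution that decays at $+\infty$. Its current
\begin{equation}
I_j=\Im(\bar u_ju_{j+1})=\eta\sum_{l>j}w_l|u_l|^2
\label{current}
\end{equation}
is positive and is unchanged by the change of basis. For $j\ge-1$ it is proportional to $\sum_{l>j}|G_{l0}|^2$. Decompose the lattice into blocks as in (iii). At a block boundary the ratio $\mu$ of the two components of the solution lies in $\mathbb C_+$. Crossing a block to the left multiplies $(\mu-i)/(\mu+i)$ by $e^{2i\theta_n}$ or $e^{2i\theta_{n-1}}$, up to an additive $o(1)$. These are strict contractions, so $\mu=i+o(1)$ at every boundary. A block of length $F$ then multiplies the current by $e^{-2F/(vT)}+o(1)$. Since $I_j$ is monotone, $I_{\lfloor aT\rfloor}/I_0$ and $I_{\lfloor aT\rfloor}/I_{-1}$ are both $e^{-2a/v+O(\varepsilon)}+o(1)$. The left half line is treated in the same way. Letting $\varepsilon\to0$ proves Eq.~(\ref{decay}).

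For the remaining energies we need only the bound
\begin{equation}
R_a\le Ca^{-1}e^{-ca/v_T}\qquad(aT\ge C),
\label{upper}
\end{equation}
which follows from a Gordon-type argument \cite{words}. Let $N=\lfloor aT\rfloor$. By (iii), the sites $1,\dots,N$ contain a cube $W_nW_nW_n$ with $F_n\asymp N$. On its middle block the Cayley--Hamilton theorem gives $2x_nu_j=u_{j+F_n}+u_{j-F_n}$, while $I_N\le|u_ju_{j+1}|$. Therefore
\[
(F_n-1)I_N\le\sum_{\rm middle}|u_j|^2\le\frac{CI_0}{\eta|x_n|^2}.
\]
If $F_nL$ exceeds a large constant, then $|x_n|\ge ce^{F_nL/2}$. This follows from Eq.~(\ref{bloch}) for bounded $z$, and from the boundedness of the zeros of $x_n$ for large $z$. Since $aTL=a/v_T$, Eq.~(\ref{upper}) follows in this case. Otherwise $a/v_T$, and hence $a$, is bounded, and it follows from $R_a\le1$.

We now assemble these estimates. Let $\bar P_T(j)=(2/T)\int_0^\infty e^{-2t/T}P(j,t)\,dt$. By Parseval's identity,
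\[
\bar P_T(j)=\frac\eta\pi\int\langle|G_{j0}(E+i\eta)|^2\rangle\,dE,\qquad
\eta\sum_j\langle|G_{j0}|^2\rangle\,dE=\Re\Theta'\,dE=dk .
\]
We can replace $R_a$ by $e^{-2a/v_T}$ in each window, by Eq.~(\ref{decay}). Equations (\ref{far}) and (\ref{upper}) control the rest. Equation (\ref{vmom}) gives all moments of $v_T$ under the bounded measure $\Lambda v_T\,dk/\pi$, and $e^{-2a/v}/v$ extends continuously to $v=0$. Consequently
\begin{equation}
\Lambda\sum_{|j|>aT}\bar P_T(j)\longrightarrow\int e^{-2a/|v|}\,d\nu .
\label{abel}
\end{equation}
For $0<\alpha\le1$, Eq.~(\ref{upper}) also gives $R_a\le R_a^\alpha\le C(v_T/a^2)^\alpha e^{-c\alpha a}$. The left side of Eq.~(\ref{abel}) is thus at most $C_\alpha a^{-2\alpha}e^{-c\alpha a}$, a bound which is trivial when $aT<C$. Taking $2\alpha<p$, we find
\begin{equation}
\frac1T\int_0^TM_p(t)\,dt\le C\sum_j|j|^p\bar P_T(j)\le C_p\frac{T^p}{\Lambda}.
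\label{avmom}
\end{equation}

The time average can be removed. Put $\Psi_a(\tau)=\Lambda\sum_{|j|>aT}P(j,\tau T)$. Equation (\ref{abel}), applied at fixed multiples of $T$, says that the Laplace transform of $\Psi_a$ converges to that of $\tau\mapsto\nu\{|v|\tau>a\}$. By the continuity theorem \cite{Feller}, so do its integrals over bounded intervals. Let $f$ be smooth, even and compactly supported in $|v|>2a$. The integrals of
\[
\Phi(\tau)=\Lambda\sum_jf(j/T)P(j,\tau T)
\]
over bounded intervals then converge to those of $\int f(\tau v)\,d\nu$. The lattice continuity equation gives $|\Phi'|\le C\Psi_a$, so $\Phi$ varies by at most $C\varepsilon+o(1)$ on $[1,1+\varepsilon]$. Hence $\Phi(1)\to\int f\,d\nu$. Odd functions contribute nothing, since the symmetry of $H$ and translation invariance of the average give $P(j,t)=P(-j,t)$.

To admit all the test functions in Eq.~(\ref{main}), it suffices to show that $M_p(T)\le C_pT^p/\Lambda$ for every $p>0$. Let $X$ be the position operator and put $D_q(t)^2=\sum_j|e^{iqj}-1|^2P(j,t)$. Then $D_q(t)$ is the Hilbert--Schmidt norm per site of $e^{iqX}e^{-itH}e^{-iqX}-e^{-itH}$. This norm is unchanged by multiplication by either of the two evolutions, so $D_q(T)\le D_q(t)+D_q(T-t)$. For $0<p<2$, the moment $M_p$ is a constant multiple of $\int_0^\infty D_q^2\,q^{-1-p}dq$. Hence
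\[
M_p(T)\le2M_p(t)+2M_p(T-t).
\]
Averaging over $0<t<T$ and using Eq.~(\ref{avmom}) gives the bound. For $p\ge2$ it follows from $|dM_p/dt|\le C_p(1+M_{p-1})$ and Eq.~(\ref{avmom}). This completes the proof of Eqs.~(\ref{main})--(\ref{moments}).

The same law holds in every individual lattice if the average over $\phi$ is replaced by one over $N$ consecutive starting sites, with $N/t\to\infty$. Up to exponentially small errors, the evolution depends only on the sites within distance $Ct$. These are constant on intervals of $\phi$ of length at least $c/t$, and by (iv) the starting sites sample each interval with relative error $o(1)$. We have not treated a single fixed starting site, or the edge cases $k_*=0,\pi$.

In summary, the resonance of the Fibonacci lattice produces a ballistic front whose weight decays only as $1/\ln t$. Each gap near the resonance reduces the group velocity by a simple factor, and the effective gaps occur with Poisson statistics. This yields the profile (\ref{main}) and the moments (\ref{moments}), and replaces the $t^{3/2}$ law of random dimers by $t^2/\ln t$. The band crossings appear in the dynamics as jumps of the front speed. For $\gamma=2$, the value used in Ref.~\cite{CS}, Eq.~(\ref{speed}) gives $v_*\approx1.91$ at the crossings $m=\pm1$, against a limit of about $1.74$ from neighboring parameters.

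\end{document}
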